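\documentclass{article}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Gk}{\mathrm{G}_k}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{A Quantitative De Rham-Betti Theorem for Type IV Abelian Fourfolds\\
with Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
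\maketitle

\begin{abstract}
By work of Ji, the de Rham-Betti group of a simple abelian fourfold of type IV
over $\qbar$ is its Mumford-Tate group. Thus a rational class on a power of such
a fourfold which is not a Hodge class is never an algebraic de Rham class. We
prove that it lies at distance at least $\exp(-CD^2h\log D)$ from every de Rham
class of degree at most $D$ and height at most $h$, where $h\ge\log D$. The
exponents of both $D$ and $h$ are best possible. The same bound holds for abelian
varieties with complex multiplication by abelian fields, and on every abelian
variety for classes of degree two or of nonzero weight. As a consequence, for the
fourfolds above the two groups still agree over certain fields of uncountable
transcendence degree.
\end{abstract}

\section{Introduction}
Once a complex number is known to be transcendental, one asks how closely
algebraic numbers can approach it. The model answer is Feldman's theorem
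\cite{Fel}: if $\beta$ has degree at most $D$ and logarithmic height at most $h$,
where $D\ge2$ and $h\geq\log D$, then $\log|\pi-\beta|\ge-CD^2h\log D$. We use
this estimate as a definition.

\begin{definition}\label{def:feldman}
A point $x\in\C^m$ is a \emph{Feldman point} if there is a constant $C$ such that
\begin{equation}\label{eq:feldman}
\log\|x-\beta\|\ \ge\ -C\,D^2h\log D
\end{equation}
for all real $D\ge2$ and $h\ge\log D$ and all $\beta\in\qbar^m$ with
$[\Q(\beta):\Q]\le D$ and $h(\beta)\le h$.
\end{definition}

Let $A$ be an abelian variety over $\qbar$ and put $V=\HH_1(A,\Q)$. A
\emph{tensor space} is a space $\mathsf T=V^{\otimes m}\otimes V^{*\otimes n}\otimes\Q(j)$.
These spaces contain the cohomology of all powers of $A$. Algebraic de Rham
cohomology gives $\mathsf T\otimes\C$ a $\qbar$-structure $\mathsf T_{\mathrm{dR}}$.
The \emph{periods} of $b\in\mathsf T$ are its coordinates in a basis of
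$\mathsf T_{\mathrm{dR}}$. We call $b$ a \emph{Hodge class} if it has type $(0,0)$.
Hodge classes have algebraic periods \cite{Del}. When the de Rham-Betti group of
$A$ (see \cite{And,BC,KSV}) equals the Mumford-Tate group $\MT(A)$, no other
class does. This raises a finer question.

\begin{question}
How close can a class $b\in\mathsf T$ which is not a Hodge class come to
$\mathsf T_{\mathrm{dR}}$?
\end{question}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety over $\qbar$, and let $b$ be an element of a tensor
space $\mathsf T$ which is not a Hodge class. Assume one of the following.
\begin{enumerate}
\item $A$ is a simple fourfold of type IV or, more generally, a simple fourfold
whose complex Hodge Lie algebra has no factor $\mathfrak{sp}_4$ or $\mathfrak{sp}_8$.
\item $A$ is isogenous to a product of abelian varieties with complex
multiplication by abelian extensions of $\Q$.
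\item $A$ is arbitrary, and either $\mathsf T$ has nonzero weight or $m+n\le2$.
\end{enumerate}
Then the periods of $b$ form a Feldman point. That is, there is $C=C(A,b)$ such
that, for $D\ge2$ and $h\ge\log D$,
\[
\log\|b-w\|\ \ge\ -C\,D^2h\log D
\]
for every $w\in\mathsf T_{\mathrm{dR}}$ of degree at most $D$ and height at most
$h$ in a fixed basis.
\end{theorem}

Only the factor $\log D$ is open to improvement. In Proposition \ref{prop:sharp}
we show that $D^2h\log D$ cannot be replaced by $o(D^2)h$, even for the Weil
structure of a fourfold of anti-Weil type.

We deduce Theorem \ref{thm:main} from a statement about groups. For an
algebraically closed field $k\subset\C$, let $\Gk(A)$ be the de Rham-Betti group
formed after extending de Rham cohomology from $\qbar$ to $k$ (Section
\ref{sec:groups}). It can only shrink as $k$ grows.

\begin{theorem}\label{thm:group}
Let $k\subset\C$ be an algebraically closed field such that no $k^m$ contains a
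Feldman point. If $A$ is as in (1) or (2) of Theorem \ref{thm:main}, then
$\Gk(A)=\MT(A)$.
\end{theorem}

The hypothesis holds for $k=\qbar$, and also for some fields of uncountable
transcendence degree (Example \ref{ex:liouville}).

Here is what is known over $\qbar$. Kreutz, Shen and Vial \cite{KSV} proved the
equality of the two groups for products of elliptic curves and for abelian
surfaces with extra endomorphisms. Ji \cite{Ji1} proved it for simple type IV
fourfolds not of anti-Weil type, and removed that exception in \cite{Ji3}. The
qualitative form of case (3) is due to Bost and Charles \cite{BC} in degree two
and to Ji \cite{Ji2} in nonzero weight. In December 2026, OpenAI announced a
general theorem on algebraic relations among periods and a proof of the
Mumford-Tate conjecture \cite{OA1,OA2}. We know these preprints only through
\cite{Wang,Xiang}, and we do not use them. As we understand them, they imply the
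period conjecture for abelian varieties, and hence the equality over $\qbar$ for
every $A$. We therefore claim nothing new for $k=\qbar$. The period conjecture
does not give a bound such as \eqref{eq:feldman}, since algebraically independent
numbers can be simultaneously approximated by rationals to any order.

The proof has two parts. The transcendental part is Theorem \ref{thm:subspace}.
It says that a field of definition of a rational subspace of $\HH_1$ which is not
a Hodge substructure contains a Feldman point. This replaces W\"ustholz's
analytic subgroup theorem. Bounds that are linear in $h$ are known for linear
forms on any commutative algebraic group \cite{Gau}, so the point here is the
exponent $2$ of $D$. Measures for elliptic and abelian quasi-periods were studied
in \cite{Rey,Chu,Gri}. We use Baker's method with an auxiliary additive group, as
in \cite{HK}, and we bound denominators by Chudnovsky's change of variables
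\cite{Chu}. The exponent $2$ comes from building the auxiliary function out of
covariant derivatives of theta functions. These add unknowns without adding poles
or quadratic growth.

The group-theoretic part follows the strategy of \cite{KSV,Ji1,Ji3}, including
the use in \cite{Ji3} of van Geemen's half twist \cite{vG}. The appeal there to
theorems of Gross and Chudnovsky is not available over $k$. We replace it by a
comparison of two CM-types (Lemma \ref{lem:types}).

We have not proved Theorem \ref{thm:main} for all classes on all abelian
varieties. See Section \ref{sec:remaining}.

\medskip\noindent\textbf{Notations and Conventions}
\begin{enumerate}
\item $\qbar$ is the algebraic closure of $\Q$ in $\C$, and $\|\cdot\|$ is the
maximum norm.
\item For $\beta\in\qbar^m$, $h(\beta)$ is the absolute logarithmic Weil height of
$(1:\beta)$.
\item An algebraically closed field $k\subset\C$ is \emph{admissible} if no $k^m$
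contains a Feldman point.
\end{enumerate}

\section{Preliminaries}
\subsection{Feldman Points}

\begin{lemma}\label{lem:transfer}
Let $x\in\C^m$, and let $y\in\C^{n}$ have coordinates algebraic over $\Q(x)$.
There is a constant $C$ such that for each $\beta\in\qbar^m$ with
$\|x-\beta\|\le1/C$ there is $\beta'\in\qbar^{n}$ with
\[
[\Q(\beta'):\Q]\le C[\Q(\beta):\Q],\qquad h(\beta')\le C(h(\beta)+1),\qquad
\|y-\beta'\|\le C\|x-\beta\|.
\]
In particular, if $y$ is a Feldman point, so is $x$.
\end{lemma}
\begin{proof}
Choose $P_i\in\Z[X_1,\dots,X_m,Y]$ with $P_i(x,y_i)=0$ and
$\partial_YP_i(x,y_i)\ne0$. By the implicit function theorem, for $\beta$ near
$x$ the polynomial $P_i(\beta,Y)$ is nonzero and has a root $\beta_i'$ within
$C\|x-\beta\|$ of $y_i$. Its degree is bounded and its coefficients have height
$O(h(\beta)+1)$.
\end{proof}

\begin{lemma}[Feldman]\label{lem:pi}
The number $\pi$ is a Feldman point.
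\end{lemma}
\begin{proof}
By \cite[Theorem 2]{NW}, a nonzero $P\in\Z[X]$ of degree at most $d$ and length
at most $L$, where $L\ge3$, satisfies
$\log|P(\pi)|\ge-2\cdot10^6d(\log L+d\log d)(1+\log d)$. Apply this to the minimal
polynomial of $\beta$. Its length $L$ is at most $2^De^{Dh}$, and
$|P(\pi)|\le5^DDL|\pi-\beta|$ when $|\pi-\beta|\le1$.
\end{proof}

\begin{example}\label{ex:liouville}
Let $k$ be the algebraic closure of the field generated by the numbers
$\sum_{n\in I}2^{-n!}$, for all sets $I$ of positive integers. Truncating the
series shows that no finite tuple of these numbers satisfies \eqref{eq:feldman},
even with $D=2$. By Lemma \ref{lem:transfer}, the uncountable field $k$ is
admissible.
\end{example}

\subsection{De Rham-Betti Groups over a Subfield of $\C$}\label{sec:groups}
Let $k\subset\C$ be algebraically closed. Consider triples consisting of a
$\Q$-vector space, a $k$-vector space, both finite-dimensional, and an
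isomorphism between their complexifications. They form a Tannakian category,
neutralized by the first space. We let $\Gk(A)\subset\mathrm{GL}(V)$ be the group
of the triple attached to $\HH_1(A)$. A class in a tensor space is fixed by
$\Gk(A)$ exactly when its periods lie in $k$. A rational subspace is stable
exactly when its complexification is defined over $k$ in the de Rham structure.
We then call the subspace \emph{$k$-rational}.

As in \cite{KSV}, the group $\Gk(A)$ is connected. Indeed, if a triple has finite
group, its comparison isomorphism is a point of a finite $k$-scheme. It is then
defined over $k$, so the triple is trivial. The projection
$\Gk(A\times B)\to\Gk(A)$ is surjective. Finally $\Gk(A)\subset\MT(A)$, because
Hodge classes have algebraic periods \cite{Del}.

\subsection{The Universal Vector Extension}\label{sec:ext}
Let $B$ be an abelian variety of dimension $g$ over $\qbar$. Put
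$\Lambda=\HH_1(B,\Z)$ and $V=\Lambda\otimes\Q$. Let $\varpi:E\to B$ be the
universal vector extension, with kernel $F$. Then $\Lie E=V_{\mathrm{dR}}$, and
$\exp:V_\C\to E(\C)$ has kernel $\Lambda$ \cite{MM}.

The functions of degree at most one on the fibres of $\varpi$ form a vector
bundle $\mathcal U$ on $B$, and $E$ is open in $\mathbb P(\mathcal U)$. Since
$\mathcal U$ is an extension of trivial bundles, $\mathcal O(1)$ is nef. Fix a
symmetric very ample line bundle $\LL$ on $B$ such that
$\varpi^*\LL\otimes\mathcal O(1)$ is very ample, and use the latter to embed $E$
in projective space. For large $m$, a section of $\varpi^*\LL^m$ of degree at
most $m$ on the fibres is a form of degree $m$ in the projective coordinates.

\begin{lemma}\label{lem:connection}
The bundle $\varpi^*\LL$ on $E$ has an algebraic connection $\nabla$ over $\qbar$
with the following properties.
\begin{enumerate}
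\item $\nabla_f$ kills local sections pulled back from $B$, for all $f\in F$.
\item $[\nabla_u,\nabla_{u'}]=\psi(u,u')$ for a nondegenerate alternating form
$\psi$ on $V_{\mathrm{dR}}$.
\item The pullback of $\LL$ to $V_\C$ has a trivialization in which
$\nabla_u=\partial_u+\frac12\psi(v,u)$ at the point $v$. In it, each
$\theta\in\HH^0(B,\LL)$ satisfies $\log|\theta(v)|\le C(1+\|v\|^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\HH^0(E,\mathcal O)=\qbar$ and $\HH^1(E,\mathcal O)=0$ by \cite{Col}, and
$\Omega^1_E$ is trivial. So a connection exists, and all global forms on $E$ are
invariant. Along the fibres the connection differs from the tautological one by a
constant form. Subtracting an invariant $1$-form gives (1). The curvature is an
invariant form representing a nonzero multiple of $c_1(\LL)$, which gives (2).

On $V_\C$, line bundles with connection of the same curvature are isomorphic.
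This gives the trivialization. In it
$\theta(v+f)=e^{-\psi(v,f)/2}\theta(v)$ for $f\in F$. Translation by an element of
$\Lambda$ preserves $\nabla$, so it multiplies $\theta$ by the exponential of an
affine function. The growth bound follows because $V_\C/(F_\C+\Lambda)$ is compact.
\end{proof}

\subsection{Interpolation and Zero Estimates}
The first tool is a standard form of Hermite interpolation.

\begin{lemma}\label{lem:hermite}
Let $S,T\ge1$ be integers. Let $f$ be entire, with $|f(t)|\le\mathcal B$ for
$|t|\le9S$. Suppose that the Taylor coefficients of order less than $T$ of $f$ at
$0,\dots,S-1$ have modulus at most $\eta$. Then
$|f(t)|\le2\cdot4^{-ST}\mathcal B+2S\cdot44^{ST}\eta$ for $|t|\le S$.
\end{lemma}
\begin{proof}
We may assume $|t|=S$. Put $Q(\zeta)=\prod_{n=0}^{S-1}(\zeta-n)^T$, and let $f_n$
be the Taylor polynomial of $f$ at $n$ of degree less than $T$. By the residue
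theorem,
\[
\frac{f(t)}{Q(t)}=\frac1{2\pi i}\oint_{|\zeta|=9S}\frac{f(\zeta)\,d\zeta}{Q(\zeta)(\zeta-t)}
-\sum_{n}\frac1{2\pi i}\oint_{|\zeta-n|=1/2}\frac{f_n(\zeta)\,d\zeta}{Q(\zeta)(\zeta-t)}.
\]
We have $|Q(t)|\le(2S)^{ST}$, and $|Q|\ge(8S)^{ST}$ on the large circle. On the
circle around $n$ we have $|f_n|\le2\eta$ and
$|Q|^{1/T}\ge2^{-S}n!\,(S-1-n)!\ge(S/8e)^S$. Since $16e<44$, the lemma follows.
\end{proof}

The second is Philippon's zero estimate for $\mathbf G=E\times\mathbb G_a^c$.

\begin{lemma}\label{lem:zero}
There is a constant $C_0$, depending only on $B$, $\LL$ and $c$, with the
following property. Let $\Sigma\subset\mathbf G(\C)$ be a finite subgroup and
$\mathcal W\subset\Lie\mathbf G$ a subspace. Suppose a polynomial of bidegree
$(M_1,L)$, with $M_1,L\ge1$, is not identically zero on $\mathbf G$ and vanishes
to order at least $T\ge1$ along $\mathcal W$ on $\Sigma$. Then there is a connected
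algebraic subgroup $\mathbf H\ne\mathbf G$ such that
\[
T^{\lambda}\cdot\#\big((\Sigma+\mathbf H)/\mathbf H\big)\cdot\deg_\LL B'\ \le\ C_0\,M_1^{e}L^{r}.
\]
Here $\lambda=\dim\mathcal W/(\mathcal W\cap\Lie\mathbf H)$, $B'$ is the image of
$\mathbf H$ in $B$, $e$ is the codimension of its image in $E$, and $e+r$ is its
codimension in $\mathbf G$.
\end{lemma}
\begin{proof}
By \cite[Th\'eor\`eme 2.1]{Phi}, there is $\mathbf H\neq\mathbf G$ such that
$T^\lambda\,\#((\Sigma+\mathbf H)/\mathbf H)$ times the degree of
$\overline{\mathbf H}$ for $\mathcal O(M_1,L)$ is $O(M_1^{2g}L^c)$. That degree is
at least $M_1^{2g-e}L^{c-r}$ times the degree of the image of $\mathbf H$ in $E$.
The last degree is at least $\deg_\LL B'$, because $\mathcal O(1)$ is nef on
$\mathbb P(\mathcal U)$.
\end{proof}

\section{Approximation of Rational Subspaces of $\HH_1$}
This section is devoted to the following theorem.

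\begin{theorem}\label{thm:subspace}
Let $k$ be admissible and let $B$ be an abelian variety over $\qbar$. Every
$k$-rational subspace $U\subset\HH_1(B,\Q)$ is a Hodge substructure.
\end{theorem}

\subsection{Reduction and Choice of Parameters}
\begin{setup}\label{setup}
Suppose the theorem is false. Take a counterexample $(B,U)$ with $g=\dim B$
minimal, and use the notation of Section \ref{sec:ext}. The orthogonal of $U$ for
a polarization is also a counterexample. So we may assume that the codimension
$c$ of $U$ satisfies $g\le c<2g$. We claim that
\begin{equation}\label{eq:transverse}
U+\HH_1(B',\Q)=V\quad\text{for every abelian subvariety }B'\ne0.
\end{equation}
Indeed, the image of $U$ in $\HH_1(B/B',\Q)$ is $k$-rational, hence a Hodge
substructure by minimality. So the left side of \eqref{eq:transverse} is
$\HH_1(B_1,\Q)$ for an abelian subvariety $B_1$. Then $(B_1,U)$ is a
counterexample, and $B_1=B$.

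Let $\ell^0=(\ell^0_1,\dots,\ell^0_c)$ be a basis of the linear forms on
$V_{\mathrm{dR}}\otimes k$ which vanish on $U$. We will prove that
$\ell^0\in k^{2gc}$ is a Feldman point, which is a contradiction.

Fix a primitive vector $\gamma\in U\cap\Lambda$. Put
$\kappa=\frac12(2\,g!\,c!)^{-1/g}$, fix an integer $q>C_0(2/\kappa)^g$, and let
$\Sigma_0\subset E(\qbar)$ be the cyclic group of order $q$ generated by
$\exp(\gamma/q)$.

Let $\Gamma$ be a large constant. Given $D\ge2$ and $h\ge\log D$, put
\[
L=\big\lceil(\Gamma D\log D)^{g/c}\big\rceil,\quad R=L^{c/g},\quad
M=\Big\lceil\frac{\Gamma h}{\log D}\Big\rceil,\quad
T=\lfloor\kappa MR\rfloor,\quad \Ht=T\log R.
\]
From now on $C$, $C_1$ and the constants implied by $\ll$ are independent of
$\Gamma$, $D$, $h$ and the approximation $\ell$ below. We have $L\le R$,
$\Gamma D\log D\le R\le4\Gamma D\log D$ and $T\ge\kappa MR/2$. It follows that
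\begin{gather}
T/L\gg\Gamma,\qquad T/M\gg\Gamma,\qquad TR\le32\,\Gamma^3D^2h\log D,\label{eq:par1}\\
Lh+Dh+M+L\log(2MR)\ll\Ht,\qquad D\Ht\ll\frac{\log\Gamma}{\Gamma}\,TR.\label{eq:par2}
\end{gather}
Suppose that $\ell=(\ell_1,\dots,\ell_c)$ is a tuple of linear forms on
$V_{\mathrm{dR}}$, of degree at most $D$ and height at most $h$, with
\begin{equation}\label{eq:close}
\varepsilon:=\|\ell-\ell^0\|\le e^{-TR}.
\end{equation}
By \eqref{eq:par1}, it is enough to show that this is impossible once $\Gamma$ is
large. Note that $\|\ell(\gamma)\|\ll\varepsilon$. Let $\mathbb K$ be generated by
$\ell$ and by a fixed number field over which $\Sigma_0$ and all fixed algebraic
data are defined. Then $[\mathbb K:\Q]\ll D$.
\end{setup}

\subsection{The Auxiliary Section}
Let $y_1,\dots,y_c$ be the coordinates on $\mathbb G_a^c$, and let
$\mathcal W\subset\Lie\mathbf G$ be the graph of $\ell$. Define $v_i$ by
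$\psi(\,\cdot\,,v_i)=-\ell_i$. On sections of $\varpi^*\LL^M$ over $\mathbf G$,
consider the operators
\[
Y_i=My_i+\nabla_{v_i},\qquad
\delta_f=\nabla_f+\sum_i\ell_i(f)\,\partial_{y_i}\quad(f\in F).
\]
The curvature of $\varpi^*\LL^M$ is $M\psi$, so
$[\delta_f,Y_i]=M\ell_i(f)+M\psi(f,v_i)=0$.

Fix algebraically independent $\theta_0,\dots,\theta_g\in\HH^0(B,\LL)$. We use the
sections
\[
Y^\alpha\theta=Y_1^{\alpha_1}\cdots Y_c^{\alpha_c}\theta,
\]
where $|\alpha|\le L$ and $\theta$ is a monomial of degree $M$ in the $\theta_i$.
They are linearly independent, since the term of highest degree in $y$ is
$M^{|\alpha|}y^\alpha\theta$. There are at least $M^gL^c/(g!\,c!)\ge2(2T)^g$ of
them. All are killed by the $\delta_f$. They have degree at most $L$ in $y$, and
by Lemma \ref{lem:connection} also on the fibres of $\varpi$.

For each $a\in\Sigma_0$, fix local parameters $x=(x_1,\dots,x_g)$ on $B$ at
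$\varpi(a)$, an algebraic local section $s_a$ of $\varpi$ through $a$, and a
section $\theta_a$ of $\LL$ not vanishing at $\varpi(a)$. Let $z_a(x)$ be the
power series with values in $V_{\mathrm{dR}}$ determined by
$s_a(x)=a+\exp z_a(x)$ and $z_a(0)=0$. For a linear combination $\Theta$ of the
$Y^\alpha\theta$, put
\[
\Theta_a(x)=(\theta_a^{-M}\Theta)\big(s_a(x),\ell(z_a(x))\big).
\]
The function $u\mapsto(\theta_a^{-M}\Theta)(a+\exp u,\ell(u))$ is constant along
$F$, because $\delta_f\Theta=0$. Hence the order of $\Theta$ along $\mathcal W$ at
$(a,0)$ equals the order of the series $\Theta_a$.

\begin{lemma}\label{lem:height}
The coefficients of degree less than $2T$ of all the series $(Y^\alpha\theta)_a$
lie in $\mathbb K$, and together form a point of height $\ll\Ht$.
\end{lemma}
\begin{proof}
Take an affine neighbourhood of $a$ in $E$ on which $\theta_a$ does not vanish.
Take generators $\phi_j$ of its ring which include the $\theta_i/\theta_a$. In the
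trivialization by $\theta_a^M$, the covariant derivative along a basis vector of
$V_{\mathrm{dR}}$ has the form $\partial+M\omega$, where $\omega$ and the
$\partial\phi_j$ are fixed polynomials in the $\phi_j$. By induction,
$\theta_a^{-M}Y^\alpha\theta$ is a polynomial of degree $\ll M+L$ in the $\phi_j$,
and of total degree at most $L$ in $y$ and the coordinates of $\ell$. Its
coefficients have denominator dividing the $L$-th power of a fixed integer. At
each archimedean place the sum of their moduli is at most $(C(M+L))^L$. After the
substitution $y=\ell(z_a)$, its degrees in $\ell$ and in $z_a$ are at most $L$.

The functions $\phi_j\circ s_a$ and $\partial z_a/\partial x_i$ are regular at
$\varpi(a)$. By Eisenstein's theorem, their Taylor coefficients of degree $n$ have
denominator dividing the $(n+1)$-th power of a fixed integer, and archimedean size
at most $C^{n+1}$. By Euler's identity, the part of degree $n$ of $z_a$ needs only
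one extra denominator $n$. So a coefficient of degree less than $2T$ needs only
extra denominators $n_1\cdots n_j$, with $j\le L$, $n_1\ge\dots\ge n_j\ge1$ and
$\sum n_i<2T$. Since $n_i\le2T/i$, they all divide
\[
\prod_{i\le L}\operatorname{lcm}(1,\dots,\lfloor2T/i\rfloor)\ \le\ e^{CT\log 2L}.
\]
The height is therefore $\ll Lh+L\log(M+L)+M+T\log2L$, which is $\ll\Ht$ by
\eqref{eq:par2}.
\end{proof}

\begin{lemma}\label{lem:siegel}
There is a nonzero section $\Theta=\sum p_{\alpha,\theta}Y^\alpha\theta$ which
vanishes to order at least $2T$ along $\mathcal W$ at the origin, and whose
coefficient vector $p$ has entries in $\mathbb K$ and projective height $\ll\Ht$.
\end{lemma}
\begin{proof}
There are at most $(2T)^g$ linear conditions and at least twice as many unknowns.
Let $d=[\mathbb K:\Q]$. By the Bombieri-Vaaler lemma \cite{BV} and Lemma
\ref{lem:height}, there is a solution of height at most
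$\frac1{2d}\log|\mathrm{disc}\,\mathbb K|+C\Ht$. For a field generated by a point
$\beta$ one has $\frac1d\log|\mathrm{disc}\,\mathbb K|\le(2d-2)h(\beta)+\log d$
\cite[Theorem 2]{Sil}. Here this is $\ll Dh\ll\Ht$.
\end{proof}

\subsection{Extrapolation along a Period}
\begin{lemma}\label{lem:extrapolate}
For $\Gamma$ large, $\Theta$ vanishes to order at least $T$ along $\mathcal W$ at
every point of $\Sigma_0\times\{0\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:connection}(3) we may regard $\Theta$ as an entire function on
$V_\C\times\C^c$. Put
\[
\Phi_y(v)=\Theta(v,\,y+\ell(v))/\|p\|.
\]
Let $1\le S\le R$, and consider the region $v=t\gamma+u$ with $|t|\le9S$,
$\|u\|\le1$ and $\|y\|\le1$. Within distance one of this region, a monomial
$\theta$ is at most $e^{CMS^2}$. By Cauchy's inequality with radius $1/L$, each of
the at most $L$ operators $Y_i$ costs a factor $C(L+MS)$. Using \eqref{eq:par2},
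we get $\log|\Phi_y(v)|\le C_1(MS^2+\Ht)$ on the region, with $C_1\ge1$.

Now take $S=\lfloor T/(8C_1M)\rfloor$. Then $R\ll S\le R/8$, and on the region
\[
|\Phi_y(v)|\le\mathcal B:=\exp(ST/8+C_1\Ht).
\]
Moreover $\varepsilon\le e^{-8ST}$ by \eqref{eq:close}.

Fix $m<T$ and $u$ with $\|u\|\le1$. Let $f_y(t)$ be the coefficient of $\tau^m$ in
$\Phi_y(t\gamma+\tau u)$. For $|t|\le9S$ and $\|y\|\le1$ we have
$|f_y(t)|\le\mathcal B$, and so $|f_y(t)-f_0(t)|\le2\|y\|\mathcal B$ by the Schwarz
lemma. For an integer $n$, the vector $n\gamma$ is a period. Hence
$\Phi_{-n\ell(\gamma)}$ vanishes to order at least $2T$ at $n\gamma$, and
$f_{-n\ell(\gamma)}$ vanishes to order at least $T$ at $n$. So the Taylor
coefficients of order less than $T$ of $f_0$ at $0,\dots,S-1$ are
$\ll S\varepsilon\mathcal B$. Lemma \ref{lem:hermite} bounds $f_0$, and we obtain
\begin{equation}\label{eq:small}
|f_{-t\ell(\gamma)}(t)|\le\exp(-ST+C\Ht)\qquad(0\le t\le1).
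\end{equation}

Let $a=\exp(t\gamma)\in\Sigma_0$ with $0\le t<1$, and suppose that $\Theta_a$ has
order $m<T$. We have
\[
\Theta_a(x)/\|p\|=\theta_a(t\gamma+z_a(x))^{-M}\,\Phi_{-t\ell(\gamma)}(t\gamma+z_a(x)),
\]
and $\Phi_{-t\ell(\gamma)}$ has order $m$ at $t\gamma$. So the leading form of the
left side is obtained from $\theta_a(t\gamma)^{-M}f_{-t\ell(\gamma)}(t)$ by
substituting the linear part of $z_a(x)$ for $u$. By \eqref{eq:small}, a nonzero
coefficient $\xi$ of degree $m$ of $\Theta_a$ satisfies
$\log(|\xi|/\|p\|)\le-ST+C\Ht$. On the other hand, the product formula and Lemmas
\ref{lem:height} and \ref{lem:siegel} give $\log(|\xi|/\|p\|)\ge-CD\Ht$. Thus
$TR\ll ST\ll D\Ht$. This contradicts \eqref{eq:par2} for $\Gamma$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:subspace}}
The degree $L$ on the fibres may exceed $M$, so we rescale before applying the
zero estimate. Let $N\ge1$ be the least integer with $M_1:=N^2M\ge L$. Then
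$\Gamma\le M_1\le\max(M,4L)\le T$, by \eqref{eq:par1}. The pullback of $\Theta$
under multiplication by $N$ on $\mathbf G$ is a nonzero section of
$\varpi^*\LL^{M_1}$. It has degree at most $L$ in $y$ and on the fibres of
$\varpi$, so it is a polynomial of bidegree $(M_1,L)$. By Lemma
\ref{lem:extrapolate}, it vanishes to order at least $T$ along $\mathcal W$ on the
group $\Sigma=[N]^{-1}\Sigma_0\times\{0\}$.

Let $\mathbf H,B',\lambda,e,r$ be given by Lemma \ref{lem:zero}. Put
\[
V'=\HH_1(B',\C),\qquad g''=g-\dim B',\qquad c''=c-\operatorname{rank}(\ell|_{V'}).
\]
We collect three facts.
\begin{itemize}
\item $\lambda\ge e\ge g''$, because $\mathcal W$ surjects onto $\Lie E$.
\item $\mathbf H$ is an extension of $B'$ by a vector group, so its period lattice
is $\HH_1(B',\Z)$ and $\Lie\mathbf H\supset V'\oplus0$. The codimension $e+r-\lambda$
of $\mathcal W+\Lie\mathbf H$ is therefore at most $c''$.
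\item The image of $\Sigma$ in $B/B'$ has at least $\nu N^{2g''}$ elements, where
$\nu=q$ if $B'=0$ and $\nu=1$ otherwise.
\end{itemize}
Since $T\ge M_1=N^2M$, Lemma \ref{lem:zero} now gives
\begin{equation}\label{eq:obstruction}
\nu\,(T/M)^{g''}(T/L)^{\lambda-e}\deg_\LL B'\ \le\ C_0L^{c''}.
\end{equation}
If $B'=0$, this yields $q(\kappa R/2)^g\le C_0L^c=C_0R^g$, against the choice of $q$.

Suppose $B'\ne0$. Then $\deg_\LL B'\le C_0L^c$ by \eqref{eq:obstruction}. Let
$\omega$ generate the top exterior power of $\HH_1(B',\Z)$. Its norm for the
Riemann form of $\LL$ is $\deg_\LL B'/(\dim B')!$, so $\|\omega\|\ll L^c$. As $U$ is
rational, $\ell_1^0\wedge\dots\wedge\ell_c^0$ is a fixed multiple of an integral
form on $\Lambda$. Its contraction with $\omega$ is nonzero by
\eqref{eq:transverse}, and so has norm $\gg1$. Replacing $\ell^0$ by $\ell$ changes
the contraction by $O(\varepsilon L^c)$, which tends to $0$ as $\Gamma$ grows. Hence
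$\ell|_{V'}$ has rank $c$, that is, $c''=0$.

By \eqref{eq:par1} and \eqref{eq:obstruction}, we must then have $g''=0$ and
$\lambda=e$ for $\Gamma$ large. From $g''=0$ we get
$\Lie\mathbf H\supset V_\C\oplus0$, so $e=0$. Then $r=e+r-\lambda\le c''=0$, and
$\mathbf H=\mathbf G$. This contradiction shows that \eqref{eq:close} is
impossible, and proves the theorem.\qed

\section{Centre of the De Rham-Betti Group}
In this section and the next, $k$ is an admissible field. For $k=\qbar$ the
following statement is contained in \cite{BC,KSV,Ji2}.

\begin{proposition}\label{prop:general}
For every abelian variety $A\neq0$ over $\qbar$, the group $\Gk(A)$ is reductive
and has the same commutant in $\mathrm{End}(V)$ as $\MT(A)$. Its centre lies in
the centre of $\MT(A)$ and contains the homotheties.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:subspace}, the two groups have the same stable subspaces in
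$V$ and in $V\oplus V$. So $V$ is a semisimple representation of $\Gk(A)$, and
considering graphs shows that the commutants agree. The centre of $\Gk(A)$ lies in
this commutant, so it is central in $\MT(A)$.

By Lemma \ref{lem:pi} we have $2\pi i\notin k$, so $\Gk(A)$ acts nontrivially on
$\Q(1)$. Its centre therefore contains a nontrivial split torus. The centre of
$\MT(A)$ is compact modulo homotheties, so this torus is the group of homotheties.
\end{proof}

Let $\Delta\subset X^*(\MT(A))\otimes\Q$ be spanned by the characters that are
trivial on $\Gk(A)$. It is Galois stable, and it consists of elements of weight
zero. Let $\mu$ be the Hodge cocharacter, acting with weight $1$ on $\Lie A$ and
weight $0$ on its conjugate. To $\chi\in X^*(\MT(A))\otimes\Q$ we attach the
function
\[
n_\chi(\tau)=\langle\tau\chi,\mu\rangle\qquad(\tau\in\mathrm{Gal}(\qbar/\Q)).
\]
The map $\chi\mapsto n_\chi$ is injective, because $\MT(A)$ is the smallest
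$\Q$-group containing $\mu$. These functions factor through the Galois group of a
CM-field. In weight zero they change sign under complex conjugation.

\begin{lemma}\label{lem:types}
There is no nonzero $\chi\in\Delta$ for which $n_\chi$ takes values in
$\{0,1,-1\}$. In particular $\dim\Delta\ne1$.
\end{lemma}
\begin{proof}
Suppose $\chi$ is such an element. Then $n_\chi=1_\Phi-1_{\Phi'}$ for two CM-types
$\Phi,\Phi'$ of a Galois CM-field. Let $A_\Phi$ and $A_{\Phi'}$ be abelian
varieties over $\qbar$ of these types, and put $B=A\times A_\Phi\times A_{\Phi'}$.
Let $x,x'$ be the characters of $\MT(B)$ on the eigenlines of the identity
embedding in $\HH_1(A_\Phi,\qbar)$ and $\HH_1(A_{\Phi'},\qbar)$. Then
$n_x=1_\Phi$ and $n_{x'}=1_{\Phi'}$, so $x-x'=\chi$. As $\Gk(B)$ is connected, $x$
and $x'$ agree on it, although they differ on $\MT(B)$. This contradicts the
equality of commutants for $B$.

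If $\dim\Delta=1$, the Galois group acts on $\Delta$ by signs. A suitable
generator then has $n_\chi$ with values $\pm1$.
\end{proof}

\begin{proposition}\label{prop:centre}
If $A$ is as in (1) or (2) of Theorem \ref{thm:main}, then $\Delta=0$.
\end{proposition}
\begin{proof}
Suppose that $\Delta\ne0$.

In case (2), the functions $n_\chi$ with $\chi\in\Delta$ form a nonzero ideal in
the rational group algebra of a finite abelian group. So for some cyclic quotient
$\Z/r$, they include every rational combination of faithful characters of $\Z/r$,
by which we mean every $\Q$-valued function in their span. Consider the element
$\prod_{p\mid r}(1-[r/p])$ of the group algebra of $\Z/r$, where $p$ runs over
primes. It is nonzero, has coefficients in $\{0,\pm1\}$, and is killed by all
non-faithful characters. This contradicts Lemma \ref{lem:types}.

In case (1), the Hodge group is semisimple unless $A$ has type IV. So $A$ has
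type IV, and $K=\mathrm{End}(A)\otimes\Q$ is a CM-field of degree $2$, $4$ or $8$
\cite{MZ}. Write $V\otimes\qbar=\bigoplus_\sigma V_\sigma$ for the eigenspace
decomposition. The characters $y_\sigma=\det V_\sigma-\det V_{\bar\sigma}$ span
the space $X$ of characters of weight zero, because the centre of $\MT(A)$ lies in
$K^\times$. By Lemma \ref{lem:types},
\[
2\le\dim\Delta\le\dim X\le\tfrac12[K:\Q].
\]
If $[K:\Q]=4$, then $\Delta=X$. But $n_{y_\sigma}$ takes values in $\{0,\pm2\}$,
which contradicts Lemma \ref{lem:types}.

If $[K:\Q]=8$, then $\dim X/\Delta\le2$. The commutant of $\Gk(A)$ is $K$, so the
eight $y_\sigma$ have distinct images in $X/\Delta$. The Galois group permutes
these images transitively. The only finite subgroups of $\mathrm{GL}_2(\Q)$ of
order divisible by $8$ are dihedral of order $8$. Hence $K/\Q$ is Galois with
group $\langle a,s\mid a^4=s^2=(as)^2=1\rangle$, and complex conjugation is $a^2$.
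Such a field has no primitive CM-type, as observed in \cite{Ji1}. Indeed a CM-type
has the form $\{a^i,a^{i+1},a^js,a^{j+1}s\}$, and is stable under right
multiplication by the involution $a^{j-i}s$. This contradicts the simplicity of $A$.
\end{proof}

\section{De Rham-Betti Groups of Simple Abelian Fourfolds}
\subsection{The Derived Group}
\begin{proposition}\label{prop:derived}
If $A$ is as in (1) of Theorem \ref{thm:main}, then $\Gk(A)$ and $\MT(A)$ have the
same derived group.
\end{proposition}
\begin{proof}
Let $\mathfrak g\subset\mathfrak m$ be the two derived Lie algebras. By Proposition
\ref{prop:general}, the irreducible $\MT(A)$-constituents of $V_\C$ are irreducible
under $\mathfrak g$, and distinct ones remain distinct under $\Gk(A)$. We go through
the classification in \cite[Table 1]{MZ}. In the CM case there is nothing to prove.

\emph{Type IV with $K$ quartic.} The signatures are $(2,0)$ and $(1,1)$, so
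$\mathfrak m_{\mathbb R}=\mathfrak{su}(2)\oplus\mathfrak{su}(1,1)$. By
irreducibility, $\mathfrak g_{\mathbb R}$ surjects onto both factors. They are
simple and not isomorphic, so $\mathfrak g=\mathfrak m$ by Goursat's lemma.

\emph{Type IV with $K$ quadratic.} Here
$\mathfrak m_\C=\mathfrak{sl}(V_\sigma)=\mathfrak{sl}_4$. Its proper irreducible
subalgebras are $\mathfrak{sp}_4$, $\mathfrak{so}_4$, and $\mathfrak{sl}_2$ acting
by the symmetric cube. For each of them $V_\sigma$ is self-dual and
$\wedge^2V_\sigma$ is reducible. Suppose $\mathfrak g\ne\mathfrak m$.

If the signature is $(2,2)$, the connected centre of $\MT(A)$ consists of
homotheties. Then $V_\sigma\cong V_{\bar\sigma}$ under $\Gk(A)$, a contradiction.

If the signature is $(1,3)$, we use the half twist as in \cite{Ji3}. Choose
$\sigma$ so that $V_\sigma$ has three dimensions of type $(0,-1)$. Let $E_0$ be an
elliptic curve with complex multiplication by $K$ whose $\sigma$-eigenline has
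type $(0,-1)$. Then $\mathrm{Hom}_K(\HH_1(E_0,\Q),\wedge_K^2V)$ is polarizable of
type $\{(-1,0),(0,-1)\}$, so it is $\HH_1(B,\Q)$ for a complex abelian sixfold $B$.
Hodge classes are absolute \cite{Del}, so every conjugate of $B$ under
$\mathrm{Aut}(\C/\qbar)$ has its $\HH_1$ inside a fixed tensor space of
$A\times E_0$. Thus $B$ has countably many conjugates, and descends to $\qbar$.
Proposition \ref{prop:general} for $A\times E_0\times B$ shows that
$\wedge^2V_\sigma$ is irreducible under $\Gk(A)$, again a contradiction.

\emph{Types I, II and III.} By hypothesis $\mathfrak m_\C$ is a sum of copies of
$\mathfrak{sl}_2$, with standard modules $W_i$, and the connected centre consists
of homotheties. Either the constituents of $V_\C$ are the $W_i$, or the only
constituent is their tensor product. So $\mathfrak g_\C$ surjects onto each factor.
Suppose its image in some pair of factors is proper. Then $W_i\cong W_j$ under
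$\mathfrak g$, so two constituents become isomorphic or one becomes reducible. Hence
$\mathfrak g_\C$ surjects onto every pair of factors, and $\mathfrak g=\mathfrak m$ by
Ribet's lemma \cite[Lemma 5.2.1]{Rib}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:group} and \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:group}]
The group $\Gk(A)$ contains the derived group of $\MT(A)$. This is Proposition
\ref{prop:derived} in case (1) and is trivial in case (2). By Proposition
\ref{prop:centre} it surjects onto the quotient torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the periods of $b$ do not form a Feldman point. Let $k$ be the algebraic
closure of the field they generate. By Lemma \ref{lem:transfer}, $k$ is admissible,
and by construction $\Gk(A)$ fixes $b$. In cases (1) and (2), Theorem
\ref{thm:group} shows that $b$ is a Hodge class.

In case (3) we use Proposition \ref{prop:general}. If the weight is nonzero, then
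$b=0$, since $b$ is fixed by the homotheties. If the weight is zero and $m+n\le2$,
a polarization identifies $\mathsf T$ with $\Q$ or $\mathrm{End}(V)$, where the two
groups have the same invariants. In every case $b$ is a Hodge class, contrary to
hypothesis.
\end{proof}

\section{Sharpness and the Remaining Cases}\label{sec:remaining}
\begin{proposition}\label{prop:sharp}
Let $b$ be as in Theorem \ref{thm:main}, and suppose that its periods generate a
field of transcendence degree one. There is $c>0$ with the following property. For
infinitely many $D$, and for arbitrarily large $h$, some
$w\in\mathsf T_{\mathrm{dR}}$ of degree at most $D$ and height at most $h$ satisfies
\[
\log\|b-w\|\le-c\,D^2h.
\]
\end{proposition}
\begin{proof}
Let $\xi$ be a transcendental period of $b$, and let $n\ge2$. By Wirsing's theorem
\cite{Wir}, there are infinitely many algebraic $\alpha$ of degree at most $n$ with
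$|\xi-\alpha|\le H(\alpha)^{-n/4}$, where $H(\alpha)$ is the naive height of the
minimal polynomial. Infinitely many of them have the same degree $d\le n$. Those of
large height satisfy $\log|\xi-\alpha|\le-ndh(\alpha)/8$.

Apply Lemma \ref{lem:transfer} with $x=\xi$. It gives $w$ of degree at most $D=Cd$
and height at most $h=2Ch(\alpha)$ with $\log\|b-w\|\le-c'nDh$, where $C$ and $c'>0$
depend only on $b$. Since $n\ge D/C$, this is the required inequality. Finally,
Theorem \ref{thm:main} gives $n\ll D\log D$, so $D$ tends to infinity with $n$.
\end{proof}

\begin{example}
On every $A\neq0$, the proposition applies to the class of a polarization in the
untwisted group $\HH^2(A,\Q)$. It also applies in weight zero. Let $A$ be a fourfold
of anti-Weil type, that is, with $K$ quadratic and signature $(1,3)$. The Weil
structure $\wedge^4_K\HH^1(A,\Q)(2)$ has types $(1,-1)$ and $(-1,1)$, so it contains
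no nonzero Hodge class. Its two $K$-eigenlines are defined over $\qbar$ in both
realizations, and are dual to each other. In an eigenbasis, the periods of a nonzero
element are therefore $(\xi,\alpha/\xi)$ with $\alpha\in\qbar$.
\end{example}

The first example also shows that removing $\log D$ from Theorem \ref{thm:main}
would remove it from Feldman's theorem on $\pi$.

Our argument excludes a proper subgroup of $\MT(A)$ when it stabilizes an extra
subspace in the first homology of some abelian variety. We have no such subspace
for subgroups such as $\mathrm{SL}_2\otimes\mathrm{SO}_4\subset\mathrm{Sp}_8$, and
this is the reason for the restriction in case (1). We leave the general statement
open.

\begin{question}
Is $\Gk(A)=\MT(A)$ for every abelian variety $A$ over $\qbar$ and every admissible
field $k$?
\end{question}

\end{document}
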